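\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The shape in time of optimal periodic potentials]{The shape in time of optimal periodic potentials: symmetry, its failure, and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimise the periodic principal eigenvalue of $\partial_t-\Delta-c(t)V(x)$ on a torus over the rearrangements $c$ of a given profile $\bar c$. Bogosel, Mazari-Fouquer and Nadin stated that minimisers are symmetric in time, and conjectured that they are symmetric decreasing. We show that the answer is governed by the number of values of $\bar c$. Minimisers are symmetric for all non-constant $V$ if and only if $\bar c$ takes at most two values. If $\bar c$ takes infinitely many values, then every rearrangement of $\bar c$ is a limit of minimisers associated with smooth potentials $V$. If $\bar c$ is non-constant and takes finitely many values, this is false, because minimisers obey an explicit bound on their oscillations that does not depend on $V$. The results hold in every dimension, on every torus and for every period.
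\end{abstract}

\maketitle

\textbf{Keywords:} Periodic-parabolic eigenvalue, Rearrangements, Symmetry breaking, Homogenisation, Bang-bang controls.

\textbf{MSC Classification:} 35P05, 35K10, 35B27, 49K20.

\section{Introduction \& main results}

\subsection{Setting and objectives}

\subsubsection{Scope of the paper}
Fix $d\geq1$, a torus $\T=\prod_{i=1}^d\R/L_i\mathbb Z$ with its normalised measure, and a period $T>0$. Let $\Sp=\R/T\mathbb Z$, with the Lebesgue measure. For $m\in L^\infty(\Sp\times\T)$, the principal eigenvalue $\lambda(m)$ is the only real number for which
\begin{equation}\label{Eq:Main}
\partial_tu-\Delta u=(m+\lambda(m))u\quad\text{in }\Sp\times\T
\end{equation}
has a positive solution. A population with growth rate $m$ grows like $e^{-\lambda(m)t}$. We consider $m=c(t)V(x)$, where the habitat $V$ and the distribution function of the seasonal factor $c$ are given, and we look for the best ordering in time of the values of $c$.

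Our objective is to find out which properties of optimal orderings hold for all $V$. We settle three questions for every distribution of $c$.
\begin{enumerate}
\item Are minimisers always symmetric in time? This is Theorem \ref{Th:Sym}.
\item Is there any restriction on their shape? This is Theorem \ref{Th:Univ}.
\item Is the symmetric decreasing ordering always optimal? This is Theorem \ref{Th:Mon}.
\end{enumerate}

\subsubsection{State of the art}
\paragraph{\emph{Rearrangements and periodic eigenvalues}}
For the general theory of \eqref{Eq:Main} we refer to \cite{Hess,Daners,LL}. Nadin \cite{Nadin} proved that symmetrisation in space lowers the eigenvalue. Liu, Lou, Peng \& Zhou \cite{LLPZ} proved that the eigenvalue is non-decreasing in the time frequency.

The closest work, and our starting point, is that of Bogosel, Mazari-Fouquer \& Nadin \cite{BMN}. Their Theorem 1 asserts that all minimisers are symmetric in time, both for the problem considered here and for general potentials $m(t,x)$ under pointwise and mass constraints. Their Theorems 2--4 concern the optimality of the symmetric decreasing ordering for quadratic potentials in $\R^d$ and in two asymptotic regimes. They conjecture that this ordering is always optimal.

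\paragraph{\emph{Words in two matrices}}
When $c$ takes two values, the period map is a product of factors taken from two self-adjoint semigroups. For matrices, Ando, Hiai \& Okubo \cite{AHO} asked whether grouping equal factors increases the trace. Plevnik \cite{Plevnik} gave a counterexample; see also Carlen \& Lieb \cite{CL}. Theorem \ref{Th:Mon} is a counterpart for the spectral radius of Schr\"odinger semigroups.

\subsection{Mathematical statement of the problem}
Let $\bar c\in L^\infty(\Sp)$ be non-constant and symmetric decreasing about $T/2$. Let $\nu$ be the image of the Lebesgue measure under $\bar c$. The \emph{values} of $\bar c$ are the points of the support of $\nu$. Let $\cR$ be the set of rearrangements of $\bar c$, that is, of functions on $\Sp$ with the same image measure $\nu$. The admissible class of \cite{BMN} is
\[
\cC=\Big\{c\in L^\infty(\Sp):\ \int c=\int\bar c,\quad \sup_{|E|=s}\int_Ec\leq\sup_{|E|=s}\int_E\bar c\ \text{ for all }s\in[0,T]\Big\}.
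\]
It is convex and weak-$*$ compact, and $\cR$ is its set of extreme points \cite{ATL}. For a non-constant $V\in L^\infty(\T)$ we study
\begin{equation}\label{Pv}\tag{$P_V$}
\min_{c\in\cC}\lambda(cV).
\end{equation}
Minimisers exist and belong to $\cR$ (see Section \ref{Se:Prel}). The problem is invariant under the isometries $t\mapsto t_0\pm t$ of $\Sp$. We call $c$ \emph{symmetric} if $c(t_0+t)=c(t_0-t)$ a.e.\ for some $t_0$.

\subsection{Main results}

\subsubsection{The exact range of the symmetry property}

\begin{theorem}\label{Th:Sym}
\leavevmode
\begin{enumerate}
\item[(i)] If $\bar c$ takes two values then, for every non-constant $V\in L^\infty(\T)$, every minimiser of \eqref{Pv} is symmetric.
\item[(ii)] If $\bar c$ takes at least three values, there is a non-constant $V\in C^\infty(\T)$ such that no minimiser of \eqref{Pv} is symmetric.
\end{enumerate}
\end{theorem}

Thus the assertion on \eqref{Pv} in the arXiv version of \cite[Theorem 1]{BMN} holds exactly for two-valued profiles. Its proof reflects a half period on which $c$ has the right mean, and in general this operation leaves $\cC$. For instance, let $c$ equal $1,2,3$ on three consecutive thirds of $\Sp$. The half period centred at the jump from $3$ to $1$ has mean $2$, but its even extension equals $3$ on half of $\Sp$.

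\subsubsection{Which profiles can be optimal?}
The next result shows that far more than symmetry is lost, and says exactly when every shape occurs.

\begin{theorem}\label{Th:Univ}
\leavevmode
\begin{enumerate}
\item[(i)] Assume that $\bar c$ takes infinitely many values. For every $c_*\in\cR$ and $\e>0$ there is a non-constant $V\in C^\infty(\T)$ such that every minimiser $c$ of \eqref{Pv} satisfies $\|c\circ\sigma-c_*\|_{L^1}\leq\e$ for some isometry $\sigma$ of $\Sp$.
\item[(ii)] Assume that $\bar c$ takes finitely many values $s_1,\dots,s_n$. Let $V\in L^\infty(\T)$ be non-constant, let $c$ be a minimiser of \eqref{Pv}, and set $E_i=\{c=s_i\}$. Then there do not exist three disjoint arcs $J_1,J_2,J_3$ such that
\[|J_l\cap E_i|\geq\tfrac15|E_i|\quad\text{for all }l\text{ and }i.\]
\end{enumerate}
Consequently, the set of all minimisers, as $V$ varies, is $L^1$-dense in $\cR$ if and only if $\bar c$ takes infinitely many values.
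\end{theorem}

For the last sentence, note that (ii) excludes a whole neighbourhood of $t\mapsto\bar c(3t)$ in $\cR$. On the other hand, for $T=2\pi$ and $\bar c=-\cos t$, a case computed numerically in \cite{BMN} for $V=\cos x$, other choices of $V$ make all minimisers as close as we wish to translates of $\cos(100t)$.

\subsubsection{Monotonicity}
Even for two-valued profiles, symmetry cannot be upgraded to monotonicity.

\begin{theorem}\label{Th:Mon}
For every non-constant $\bar c$ there is a non-constant $V\in C^\infty(\T)$ such that no translate of $\bar c$ is a minimiser of \eqref{Pv}.
\end{theorem}

\subsection{Some comments on the proofs}
Theorem \ref{Th:Sym}(i) starts from the reflection idea of \cite{BMN}, which produces one symmetric minimiser. To reach all minimisers we add a continuation argument across switching times. Theorem \ref{Th:Univ}(ii) uses a dynamic form of the variational formula of \cite[Section 2]{BMN}, and may be seen as a quantitative relative of \cite{LLPZ}.

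The other results rest on the fact that potentials $c(t)V(x)$ can imitate potentials $F(c(t),x)$ that are nonlinear in $c$ (Proposition \ref{Pr:Sim}). It is classical in homogenisation that a large oscillating potential acts through the square of its amplitude \cite{BLP}. We iterate this effect, in the spirit of the Agrachev--Sarychev saturation method as used for bilinear control in \cite{DN,DPU}. Here the iteration acts on the dependence on $c$, and it must allow for competitors $c$ that oscillate arbitrarily fast. For Theorem \ref{Th:Univ}(i), we then use values of small measure as markers, whose positions dictate those of all other values.

\section{Preliminaries}\label{Se:Prel}

We use the following standard facts \cite{Hess,Daners,LL}. The number $e^{-T\lambda(m)}$ is the spectral radius of the period map on $L^2(\T)$. The map $\lambda$ is non-increasing, and $\lambda(m+\gamma(t))=\lambda(m)-\frac1T\int\gamma$. The solution $u>0$ of \eqref{Eq:Main} and the solution $v>0$ of
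\[-\partial_tv-\Delta v=(m+\lambda(m))v\]
are unique up to constant factors and lie in $W^{2,1}_p$ for all $p<\infty$. The product $\rho=uv$ satisfies
\begin{equation}\label{Eq:Rho}
\partial_t\rho+\nabla\cdot\big(\rho\nabla\log(v/u)\big)=0,
\end{equation}
and we normalise it by $\int_{\T}\rho(t,\cdot)=1$. For a bounded vector field $\beta$, we write $\lambda(\beta,m)$ for the principal eigenvalue of $\partial_t-\Delta-\beta\cdot\nabla-m$.

\begin{lemma}\label{Le:Weak}
Let $\beta_n,m_n,m_n'$ be bounded in $L^\infty$, with $\beta_n\rightharpoonup0$ and $m_n-m_n'\rightharpoonup0$ weakly-$*$. Then $\lambda(\beta_n,m_n)-\lambda(m_n')\to0$.
\end{lemma}

\begin{proof}
Along a subsequence, $m_n$ and $m_n'$ converge weakly-$*$ to the same $m$. The eigenvalues are bounded. The eigenfunctions, normalised to have maximum $1$, are bounded in $W^{2,1}_p$, so they converge uniformly with their gradients along a further subsequence. The limits are non-negative, non-zero eigenfunctions for $m$. Hence both eigenvalues tend to $\lambda(m)$.
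\end{proof}

Let $m'$ be a second potential, with eigenfunction $u'$. The function $z=\log(u'/u)$ solves
\begin{equation}\label{Eq:z}
\partial_tz-\Delta z-2\nabla\log u\cdot\nabla z=|\nabla z|^2+m'-m+\lambda(m')-\lambda(m).
\end{equation}
By \eqref{Eq:Rho}, the left-hand side integrates to zero against $\rho$. Therefore
\begin{equation}\label{Eq:Id}
T\lambda(m')=T\lambda(m)-\iint(m'-m)\rho-\iint\rho|\nabla z|^2.
\end{equation}
By \eqref{Eq:z}, the last integral vanishes only if $m'-m$ depends on $t$ alone. So $c\mapsto\lambda(cV)$ is strictly concave when $V$ is non-constant. Together with Lemma \ref{Le:Weak}, this shows that minimisers of \eqref{Pv} exist and lie in $\cR$.

\section{Proof of Theorem \ref{Th:Sym}(i)}

Let $a<b$ be the two values, so that $\cC=\{a\leq c\leq b,\ \int c=\int\bar c\}$. Let $c$ be a minimiser; it takes only the values $a$ and $b$. With $u,v,\rho$ associated with $m=cV$, set
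\[S(t)=\int_{\T}V\rho(t,\cdot).\]
By \eqref{Eq:Id}, $\int(c'-c)S\leq0$ for all $c'\in\cC$. Hence there is $\theta\in\R$ such that
\begin{equation}\label{Eq:Switch}
c=b\ \text{ a.e.\ on }\{S>\theta\},\qquad c=a\ \text{ a.e.\ on }\{S<\theta\}.
\end{equation}
Let $\Sigma_a$ be the set of times all of whose neighbourhoods meet $\{c=a\}$ in positive measure. Define $\Sigma_b$ likewise.

\subsection{The switching function}

\begin{lemma}\label{Le:C1}
$S$ is of class $C^1$, and $S'(t)=0$ whenever $u(t,\cdot)$ and $v(t,\cdot)$ are proportional.
\end{lemma}

\begin{proof}
Let $L=1-\Delta$ on $L^2(\T)$, and introduce the continuous functions
\[I_\e(t)=\langle Le^{-\e L}u(t),Vv(t)\rangle,\qquad J_\e(t)=\langle Le^{-\e L}v(t),Vu(t)\rangle.\]
The function $S$ is absolutely continuous, and $S'=\lim_{\e\to0}(J_\e-I_\e)$ a.e. Moreover $I_\e(t)=J_\e(t)$ if $u(t)$ and $v(t)$ are proportional. It is thus enough to show that $I_\e$ and $J_\e$ converge uniformly. We treat $I_\e$; the argument for $J_\e$ is the same with time reversed.

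Set $D=e^{-\e L}-e^{-\e'L}$ and $\lambda=\lambda(cV)$. Duhamel's formula gives
\[I_\e(t)-I_{\e'}(t)=\int_0^\infty\big\langle Le^{-sL}D\big[(c(t-s)V+\lambda+1)u(t-s)\big],Vv(t)\big\rangle\,ds.\]
Since $u\in H^1(\Sp;L^2)$, replacing $u(t-s)$ by $u(t)$ makes an error of at most $C\int_0^\infty s^{1/2}\|Le^{-sL}D\|\,ds$. This tends to $0$ as $\e,\e'\to0$, by dominated convergence. Next, the spectral theorem gives
\[\int_0^\infty|\langle Le^{-sL}f,g\rangle|\,ds\leq\|f\|_2\|g\|_2.\]
So the remaining integral is at most $C(\|D(Vu(t))\|_2+\|Du(t)\|_2)$. This tends to $0$ uniformly in $t$, because $Vu(t)$ and $u(t)$ range over compact subsets of $L^2$.
\end{proof}

Call a time $s$ \emph{degenerate} if $S(s)=\theta$ and $S'(s)=0$.

\begin{lemma}\label{Le:Deg}
There are no two distinct degenerate times $s_1\in\Sigma_a$ and $s_2\in\Sigma_b$.
\end{lemma}

\begin{proof}
Suppose that there are. For small $\eta>0$, let $I_1$ be the shortest arc centred at $s_1$ such that $A=I_1\cap\{c=a\}$ has measure $\eta$. Define $I_2$ and $B=I_2\cap\{c=b\}$ in the same way at $s_2$. Both arcs shrink to their centres as $\eta\to0$.

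The function $(\theta-S)_+$ vanishes at $s_1$. By \eqref{Eq:Switch}, its derivative vanishes a.e.\ on $I_1\setminus A$. Hence
\[0\leq\theta-S\leq\eta\sup_{I_1}|S'|=o(\eta)\quad\text{a.e.\ on }A.\]
Similarly $|S-\theta|=o(\eta)$ on $B$. The competitor $c'=c+(b-a)(\one_A-\one_B)\in\cC$ therefore satisfies $\int(c'-c)S=o(\eta^2)$. Since $\lambda(c'V)\geq\lambda(cV)$, identity \eqref{Eq:Id} gives $\|\nabla z\|_{L^2}=o(\eta)$.

Now choose $\chi\in C^\infty(\T)$ with $\int\chi=0$ and $\int V\chi=1$. Choose $\zeta\in C^\infty(\Sp)$ equal to $1$ near $s_1$ and to $0$ near $s_2$. Test \eqref{Eq:z} against $\zeta(t)\chi(x)$, integrate by parts, and use the Poincar\'e inequality in $x$ for the term $\iint\zeta'\chi z$. We obtain
\[(b-a)\eta\leq C\big(\|\nabla z\|_{L^2}+\|\nabla z\|_{L^2}^2\big)=o(\eta),\]
a contradiction.
\end{proof}

\subsection{Reflection and continuation}
After a translation we may assume that $\int_0^{T/2}c=\int_{T/2}^Tc$. Let $M_1$ and $M_2$ be the evolution operators of $\partial_t-\Delta-cV$ over $[0,T/2]$ and $[T/2,T]$, and let $r=e^{-T\lambda(cV)}$. The even extensions of the two halves of $c$ belong to $\cC$. Their period maps are $M_1^*M_1$ and $M_2M_2^*$. By minimality, $\|M_1\|^2\leq r$ and $\|M_2\|^2\leq r$.

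For $u_0=u(0,\cdot)$ we have $M_2M_1u_0=ru_0$, so
\[r\|u_0\|\leq\|M_2\|\,\|M_1u_0\|\leq r\|u_0\|.\]
Equality holds throughout. This forces $M_1^*M_1u_0=ru_0$ and $M_2^*M_2M_1u_0=rM_1u_0$. The second relation reads $M_2^*u_0=M_1u_0$, whence $(M_2M_1)^*u_0=ru_0$. Thus $v(0,\cdot)$ is proportional to $u(0,\cdot)$. The same holds at time $T/2$, and Lemma \ref{Le:C1} gives $S'(0)=S'(T/2)=0$.

By \eqref{Eq:Switch}, $S=\theta$ on $\Sigma_a\cap\Sigma_b$. By Lemma \ref{Le:Deg}, the times $0$ and $T/2$ cannot both lie in $\Sigma_a\cap\Sigma_b$. We may therefore assume that $c$ is constant near $0$. Normalise $u(0,\cdot)=v(0,\cdot)$, and let $t_1\in(0,T/2]$ be maximal such that $c(t)=c(-t)$ a.e.\ on $(0,t_1)$.

Suppose that $t_1<T/2$. On $[-t_1,t_1]$, the functions $u(t,\cdot)$ and $v(-t,\cdot)$ solve the same parabolic equation and agree at $t=0$. They coincide by forward uniqueness and by backward uniqueness, which holds for the heat operator with a bounded potential \cite{LM}. So $S$ is even on this interval, and
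\[S(-t_1)=S(t_1),\qquad S'(-t_1)=-S'(t_1).\]
If $t_1$ is not degenerate, then $S(t)-\theta$ and $S(-t)-\theta$ have the same strict sign for $t$ slightly larger than $t_1$. By \eqref{Eq:Switch}, this contradicts the maximality of $t_1$. So $t_1$ and $-t_1$ are both degenerate. By maximality again, one of them lies in $\Sigma_a$ and the other in $\Sigma_b$. This contradicts Lemma \ref{Le:Deg}. Hence $t_1=T/2$ and $c$ is symmetric.\qed

\section{Attainable criteria and proof of Theorem \ref{Th:Sym}(ii)}

In this section all potentials depend on the first space coordinate only, which we denote by $x$. For a function $F(s,x)$ and $c\in\cR$, let $\lambda_F(c)$ be the eigenvalue associated with the potential $F(c(t),x)$.

\subsection{Imitating nonlinear potentials}

\begin{definition}
A bounded functional $\cE:\cR\to\R$ is \emph{attainable} if, for every $\e>0$, there is a smooth non-constant $V$ such that every minimiser $c$ of \eqref{Pv} satisfies $\cE(c)\leq\inf_\cR\cE+\e$.
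\end{definition}

Attainability is unaffected by adding a constant to $\cE$ or multiplying it by a positive number. In particular, adding a function of $s$ to $F$ does not affect the attainability of $\lambda_F$.

\begin{lemma}\label{Le:Closure}
Let $\cE_k$ be attainable, and let $\cE$ be bounded. Assume that $\cE_k\to\cE$ pointwise and that $\liminf_k\inf_\cR(\cE_k-\cE)\geq0$. Then $\cE$ is attainable.
\end{lemma}

\begin{proof}
For large $k$ we have $\cE\leq\cE_k+\e$ on $\cR$, and $\inf\cE_k\leq\inf\cE+\e$. An $\e$-minimiser of $\cE_k$ is then a $3\e$-minimiser of $\cE$.
\end{proof}

Let $\mathcal P_n$ be the space of functions $\sum_{j=1}^ns^jG_j(x)$ with smooth $G_j$.

\begin{lemma}\label{Le:Square}
Let $F_0,H\in\mathcal P_n$. For $k\in\frac{2\pi}{L_1}\mathbb N$, set
\[F_k=F_0+kH\cos(kx),\qquad F=F_0+\tfrac12H^2.\]
Then $\cE_k=\lambda_{F_k}$ and $\cE=\lambda_F$ satisfy the two convergence assumptions of Lemma \ref{Le:Closure} as $k\to\infty$.
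\end{lemma}

\begin{proof}
Let $(c_k)$ be an arbitrary sequence in $\cR$, and let $H_k(t,x)=H(c_k(t),x)$. Put $\eta_k(t)=k^2e^{-k^2t}\one_{t>0}$ and $a_k=\eta_k*H_k$, the convolution being in time. Then $\partial_ta_k+k^2a_k=k^2H_k$. All the $x$-derivatives of $a_k$ are bounded uniformly in $k$ and $t$. The corrector $\vartheta_k=k^{-1}a_k\cos(kx)$ satisfies, with remainders estimated in $L^\infty$,
\begin{align*}
\partial_x\vartheta_k&=-a_k\sin(kx)+O(1/k),\\
\partial_t\vartheta_k-\partial_x^2\vartheta_k&=kH_k\cos(kx)+2\partial_xa_k\sin(kx)+O(1/k).
\end{align*}
Writing the eigenfunction as $e^{\vartheta_k}$ times a new unknown, we get $\lambda_{F_k}(c_k)=\lambda(\beta_k,m_k)$, where
\[\beta_k=2\nabla\vartheta_k,\qquad m_k=F_0(c_k,x)+a_k^2\sin^2(kx)-2\partial_xa_k\sin(kx)+O(1/k).\]
These coefficients are bounded. An integration by parts in $x$ shows that $\beta_k\rightharpoonup0$ and $m_k-F_0(c_k,x)-\frac12a_k^2\rightharpoonup0$. By Lemma \ref{Le:Weak},
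\begin{equation}\label{Eq:Hom}
\lambda_{F_k}(c_k)=\lambda\big(F_0(c_k,x)+\tfrac12a_k^2\big)+o(1).
\end{equation}

If $c_k=c$ is fixed, then $a_k\to H(c,x)$ in $L^2$, and \eqref{Eq:Hom} gives $\lambda_{F_k}(c)\to\lambda_F(c)$. In general, Jensen's inequality gives $a_k^2\leq\eta_k*H_k^2$. Moreover $\eta_k*H_k^2-H_k^2\rightharpoonup0$, as one sees by moving the convolution onto the test function. The monotonicity of $\lambda$ and Lemma \ref{Le:Weak} then turn \eqref{Eq:Hom} into $\lambda_{F_k}(c_k)\geq\lambda_F(c_k)-o(1)$. Since $(c_k)$ was arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{Pr:Sim}
Let $F(s,x)=\sum_{j=1}^J\Phi_j(s)G_j(x)$, where the $G_j$ are smooth and the $\Phi_j$ are bounded Borel functions with $\Phi_j(0)=0$. Then $\lambda_F$ is attainable.
\end{proposition}

\begin{proof}
We first treat $F\in\mathcal P_n$, by induction on $n$. If $F=sG$, take $V=G$; if $G$ is constant, then $\lambda_F$ is constant and there is nothing to prove. Let $n\geq2$, and let $G$ be the coefficient of $s^n$ in $F$. Set
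\[
\begin{array}{lll}
H=s\sqrt{2G+C},&F_0=F-s^2G&\text{if }n=2,\\[2pt]
H=s^{n-1}+sG,&F_0=F-s^nG-\frac12s^2G^2&\text{if }n\geq3,
\end{array}
\]
where $C>2\|G\|_\infty$. In both cases $F_0,H\in\mathcal P_{n-1}$, and $F_0+\frac12H^2-F$ depends on $s$ alone. The functions $F_k$ of Lemma \ref{Le:Square} lie in $\mathcal P_{n-1}$. The induction hypothesis and Lemma \ref{Le:Closure} show that $\lambda_F$ is attainable.

In the general case, approximate each $\Phi_j$ in $L^1(\nu)$ by polynomials that vanish at $0$ and are uniformly bounded on the support of $\nu$. To do so, approximate in $L^1(\nu+\delta_0)$ and subtract the value at $0$. The resulting potentials converge to $F(c(t),x)$ in $L^1(\Sp\times\T)$, uniformly in $c\in\cR$. By Lemma \ref{Le:Weak} the eigenvalues converge uniformly on $\cR$, and Lemma \ref{Le:Closure} applies.
\end{proof}

\subsection{Quadratic criteria}
For $j\geq1$, let $\mu_j=(2\pi j/L_1)^2$. Let $K_j$ be the even $T$-periodic function given by
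\[K_j(t)=\cosh\big(\mu_j(T/2-t)\big)\quad\text{for }0\leq t\leq T.\]
With $\omega=2\pi/T$, its Fourier coefficients equal $(\mu_j^2+\omega^2n^2)^{-1}$ times a positive constant that depends on $j$. Define
\[\cQ_j(f,g)=\iint_{\Sp\times\Sp}K_j(t-s)f(t)g(s)\,dt\,ds,\qquad\cQ_j(f)=\cQ_j(f,f).\]
These forms are positive definite, and weak-$*$ continuous on bounded sets.

The kernel $K_j(t-s)$ is a strictly decreasing function of the distance between $t$ and $s$. We use the Riesz inequality on the circle, with its equality case \cite{BT,BH}, in the following form.
\begin{quote}
(R) Let $0<\ell<T$. Among the functions $0\leq f\leq1$ with $\int f=\ell$, the maximisers of $\cQ_j$ are exactly the indicator functions of the arcs of length $\ell$.
\end{quote}
(Maximisers are indicator functions by strict convexity.)

Given Borel sets $B_1,\dots,B_p\subset\R$, put $\mathbf f(c)=(\one_{B_i}(c))_{i\leq p}$. Let $\cX$ be the weak-$*$ closure of $\mathbf f(\cR)$; it is compact and metrisable. A \emph{quadratic criterion} on $\cX$ is a functional of the form
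\[\cE(\mathbf f)=\sum_{j=1}^J\cQ_j\Big(\sum_{i=1}^p\alpha_{ji}f_i\Big),\qquad\alpha_{ji}\in\R.\]
Each index $j$ is used at most once.

\begin{proposition}\label{Pr:Quad}
Let $\cO$ be an open subset of $\cX$ containing all the maximisers of some quadratic criterion $\cE$. Then there is a smooth non-constant $V$ such that $\mathbf f(c)\in\cO$ for every minimiser $c$ of \eqref{Pv}.
\end{proposition}

\begin{proof}
By compactness, it suffices to show that $-\cE\circ\mathbf f$ is attainable.

The operator $\partial_t-\Delta$ on $L^2(\Sp\times\T)$ is normal with compact resolvent, and $0$ is a simple eigenvalue. Let $w=\sqrt2\sum_ja_j(t)\cos(2\pi jx/L_1)$ with real $a_j$. Second order perturbation theory \cite{Kato} gives, uniformly for $w$ bounded in $L^\infty$,
\begin{align*}
\lambda(\delta w)&=-\delta^2\sum_j\sum_{n\in\mathbb Z}\frac{\mu_j|\widehat{a_j}(n)|^2}{\mu_j^2+\omega^2n^2}+O(\delta^3)\\
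&=-\delta^2\sum_j\kappa_j\cQ_j(a_j)+O(\delta^3),
\end{align*}
with constants $\kappa_j>0$. The perturbed eigenvalue is the principal one, since $|\lambda(\delta w)|\leq\delta\|w\|_\infty$.

Take $a_j=\Phi_j(c)$, where $\Phi_j=\kappa_j^{-1/2}\sum_i\alpha_{ji}(\one_{B_i}-\one_{B_i}(0))$. The integral of $\one_{B_i}(c)$ is fixed on $\cR$, so the subtracted constants change $\cQ_j(a_j)$ by an amount independent of $c$. Thus $\delta^{-2}\lambda(\delta w)$ converges to $-\cE\circ\mathbf f$ plus a constant, uniformly on $\cR$. We conclude by Proposition \ref{Pr:Sim} and Lemma \ref{Le:Closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sym}(ii)]
Partition $\R$ into three Borel sets $B_1,B_2,B_3$ of positive $\nu$-measure, and take
\[\cE=\cQ_1(f_1)+\cQ_2(f_2)+\cQ_3(f_3).\]
Some $c\in\cR$ makes all three sets $\{c\in B_i\}$ arcs. By (R), every maximiser of $\cE$ on $\cX$ therefore consists of the indicator functions of three disjoint arcs. A reflection that preserves an arc fixes its midpoint, and a reflection of $\Sp$ has only two fixed points. So no maximiser is invariant under a reflection.

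The elements of $\cX$ that are invariant under some reflection form a closed set, because the set of reflections is compact. Apply Proposition \ref{Pr:Quad} to its complement.
\end{proof}

\section{Proof of Theorem \ref{Th:Univ}}

\subsection{Infinitely many values}
Cover the support of $\nu$ by disjoint intervals $D_1,\dots,D_n$ of length at most $\e$, and set $f_i^*=\one_{D_i}(c_*)$. We shall find $V$ such that, for every minimiser $c$, the functions $f_i=\one_{D_i}(c)$ satisfy
\begin{equation}\label{Eq:Goal}
\sum_{i=1}^n\int_\Sp(f_i\circ\sigma)f_i^*>T-\e\quad\text{for some isometry }\sigma.
\end{equation}
Then $|c\circ\sigma-c_*|\leq\e$ outside a set of measure less than $\e$. Hence $\|c\circ\sigma-c_*\|_{L^1}\leq\e(T+2\|\bar c\|_\infty)$, which suffices.

\smallskip\noindent\textbf{Choice of the markers.}
Let $C_0=\sum_{i\leq n}\cQ_i(1)$, and fix $R>(C_0+3)/\e$. No Fourier coefficient of $K_i$ vanishes, so its translates span a dense subspace of $L^1(\Sp)$. Hence there are distinct times $t_1,\dots,t_p$ and real numbers $\gamma_{il}$ such that
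\[\sum_i\Big\|2\sum_l\gamma_{il}K_i(\cdot-t_l)-Rf_i^*\Big\|_{L^1}<1.\]

Since the support of $\nu$ is infinite, there are disjoint Borel sets $B_1,\dots,B_p$ of positive but arbitrarily small $\nu$-measure. Let $A_l$ be the arc of length $\nu(B_l)$ centred at $t_l$. We take the $B_l$ so small that the $A_l$ are disjoint, that $2R\sum_l|A_l|<1$, and that
\begin{equation}\label{Eq:Field}
\sum_i\|h_i-Rf_i^*\|_{L^1}<1,\qquad\text{where }h_i=2K_i*\sum_l\gamma_{il}\frac{\one_{A_l}}{|A_l|}.
\end{equation}
Rearranging $c_*$ within the union of the sets $A_l$ and $\{c_*\in B_l\}$, we obtain $\tilde c\in\cR$ such that
\begin{equation}\label{Eq:Tilde}
\{\tilde c\in B_l\}=A_l\ \text{ for all }l,\qquad|\{\tilde c\neq c_*\}|<1/R.
\end{equation}

Let $\cX$ be the compact set associated with $D_1,\dots,D_n,B_1,\dots,B_p$. We write its elements as $(f_1,\dots,f_n,g_1,\dots,g_p)$. Condition \eqref{Eq:Goal} defines an open subset $\cO$ of $\cX$. We now build three quadratic criteria. The third uses the indices $1,\dots,n$, and all other indices are taken distinct and larger than $n$.

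\smallskip\noindent\textbf{First criterion: the markers are arcs.}
Let $\cE_1=\sum_l\cQ_{j_l}(g_l)$. By (R) and \eqref{Eq:Tilde}, its set of maximisers $\cX_1$ consists of the elements of $\cX$ in which each $g_l$ is the indicator function of an arc. These arcs are disjoint because $\sum_lg_l\leq1$.

\smallskip\noindent\textbf{Second criterion: the markers are in place.}
For each pair $l<l'$, choose two new indices $j<j'$ and consider
\[\cQ_j(g_l+\alpha g_{l'})+\cQ_{j'}(g_l-g_{l'}).\]
On $\cX_1$, let $T/2-y$ be the distance between the centres of the two arcs. The arcs being disjoint, the formula for $K_j$ shows that the above expression equals
\[\text{constant}+\alpha\beta\cosh(\mu_jy)-\beta'\cosh(\mu_{j'}y),\]
where $\beta,\beta'>0$ depend only on $j,j'$ and the lengths of the arcs. The ratio $\sinh(\mu_{j'}y)/\sinh(\mu_jy)$ is strictly increasing for $y>0$. We can therefore choose $\alpha\geq0$ so that this function of $y\in[0,T/2]$ attains its maximum only at $y=T/2-\operatorname{dist}(t_l,t_{l'})$.

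Let $\cE_2$ be the sum of these terms over all pairs, and let $\cX_2$ be the set of its maximisers in $\cX_1$. By \eqref{Eq:Tilde}, all the terms can be maximal simultaneously. A finite configuration on the circle is determined up to isometry by its mutual distances. Hence $\cX_2$ consists of the elements for which, after an isometry, $g_l=\one_{A_l}$ for all $l$.

\smallskip\noindent\textbf{Third criterion: the markers position the other values.}
Let
\[\cE_3=\sum_{i=1}^n\cQ_i\Big(f_i+\sum_l\gamma_{il}\frac{g_l}{|A_l|}\Big).\]
Consider a maximiser of $\cE_3$ in $\cX_2$. By invariance under isometries we may assume that $g_l=\one_{A_l}$. For such elements,
\[\cE_3=\text{constant}+\sum_i\cQ_i(f_i)+\sum_i\int h_if_i,\qquad0\leq\sum_i\cQ_i(f_i)\leq C_0.\]
Compare with $\tilde f_i=\one_{D_i}(\tilde c)$. Using \eqref{Eq:Field} and \eqref{Eq:Tilde}, we find
\[R\sum_i\int f_if_i^*\geq\sum_i\int h_if_i-1\geq\sum_i\int h_i\tilde f_i-C_0-1\geq RT-C_0-3.\]
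By the choice of $R$, the maximiser lies in $\cO$.

\smallskip\noindent\textbf{Conclusion.}
As $\delta\to0$, the maximisers of $\cE_2+\delta\cE_3$ in $\cX_1$ accumulate only at maximisers of $\cE_3$ in $\cX_2$. We fix $\delta>0$ so small that they lie in $\cO$. For the same reason, the maximisers in $\cX$ of $\cE_1+\delta'(\cE_2+\delta\cE_3)$ lie in $\cO$ when $\delta'>0$ is small. This functional is a quadratic criterion, so Proposition \ref{Pr:Quad} gives \eqref{Eq:Goal}. This proves (i).

\subsection{Finitely many values}
Let $\varrho$ be a periodic path of probability densities on $\T$, with $\varrho,1/\varrho,\nabla\varrho$ bounded and $\partial_t\varrho\in L^2$. Let $w$ be a bounded vector field such that $\partial_t\varrho+\nabla\cdot(\varrho w)=0$. We claim that, for every $m$,
\begin{equation}\label{Eq:Action}
-T\lambda(m)\geq\iint\Big(m\varrho-|\nabla\sqrt\varrho|^2-\tfrac14\varrho|w|^2\Big),
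\end{equation}
with equality for $\varrho=\rho$ and $w=\nabla\log(v/u)$. Indeed, $\varphi=\log u$ satisfies $m+\lambda(m)=\partial_t\varphi-\Delta\varphi-|\nabla\varphi|^2$. Hence
\[\iint(m+\lambda(m))\varrho=\iint\varrho\big(\nabla\varphi\cdot(\nabla\log\varrho-w)-|\nabla\varphi|^2\big)\leq\frac14\iint\varrho|\nabla\log\varrho-w|^2.\]
The cross term vanishes, since $\iint w\cdot\nabla\varrho=\iint\partial_t\varrho\log\varrho=0$. Equality holds when $2\nabla\varphi=\nabla\log\varrho-w$. This proves the claim.

Now let $c$ be a minimiser, with $\rho$ and $w=\nabla\log(v/u)$ associated with $cV$. Set
\[p(t)=\int_{\T}\big(c(t)V\rho-|\nabla\sqrt\rho|^2\big),\qquad e(t)=\frac14\int_{\T}\rho|w|^2.\]
Let $r$ be a positive function of $t$, bounded and bounded away from $0$. Run through $(c,\rho)$ in the new time $\tau$ given by $d\tau=r\,dt$. The velocity becomes $w/r$, and the right-hand side of \eqref{Eq:Action} becomes $\int(pr-e/r)\,dt$.

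The new profile belongs to $\cR$ as soon as $\int_{E_i}r=|E_i|$ for all $i$. Since $c$ is a minimiser, $r=1$ maximises $\int(pr-e/r)$ under these constraints. So $p+e$ is a.e.\ equal to a constant $\theta_i$ on each $E_i$. With $\Theta=\sum_i\theta_i|E_i|$, we obtain
\begin{equation}\label{Eq:Energy}
-T\lambda(cV)=\Theta-2\int_\Sp e.
\end{equation}

Let $J$ be an arc with $|J\cap E_i|\geq|E_i|/5$ for all $i$. On $J\cap E_i$, put
\[r=\frac{|E_i|}{2|J\cap E_i|}\in\Big[\frac12,\frac52\Big].\]
Run through $J$ in the new time, first forwards and then backwards. This takes time $T$, and produces a periodic path and a profile $c'\in\cR$. By \eqref{Eq:Action},
\[-T\lambda(c'V)\geq2\int_J\Big(pr-\frac er\Big)=\Theta-2\int_J\Big(r+\frac1r\Big)e.\]
Since $\lambda(c'V)\geq\lambda(cV)$ and $r+1/r\leq29/10$, comparison with \eqref{Eq:Energy} gives
\[\int_\Sp e\leq\frac{29}{10}\int_Je.\]

If there were three disjoint such arcs, summing would give $3\int e\leq\frac{29}{10}\int e$, that is, $e=0$. Then $v/u$ would depend on $t$ alone and, by \eqref{Eq:Rho}, $\rho$ on $x$ alone. So $u$ would be the product of a function of $t$ and a function of $x$. By \eqref{Eq:Main}, $c(t)V(x)$ would be the sum of a function of $t$ and a function of $x$. This is impossible, as neither $c$ nor $V$ is constant. This proves (ii).\qed

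\section{Proof of Theorem \ref{Th:Mon}}

By Theorem \ref{Th:Sym}(ii), only two-valued profiles remain to be treated. We work on $\R/2\pi\mathbb Z$ with its normalised measure, and write $P^t=e^{t\partial_y^2}$. For a smooth function $\phi>0$, set
\[W=-\phi''/\phi,\qquad B^t=e^{t(\partial_y^2+W)}.\]
The operator $-\partial_y^2-W$ has the quadratic form $\mathcal D(f)=\int\phi^2|(f/\phi)'|^2$. Its lowest eigenvalue is $0$, with eigenfunction $\phi$.

\begin{lemma}\label{Le:Word}
There exist $\phi$ and $q>0$ such that $\langle1,B^qP^1\phi\rangle>\langle1,\phi\rangle$.
\end{lemma}

\begin{proof}
The function $\psi_1=2+\cos y$ satisfies
\[\langle1,\psi_1\rangle\,(P^1\psi_1)(0)=2(2+e^{-1})>\tfrac92=\|\psi_1\|_2^2.\]
Approximate $\psi_1$ in $L^2$ by a smooth $\psi\geq0$ whose zero set is a small arc around $0$. Then take a smooth $\phi_0\geq0$ of mean $1$, supported inside this arc and close to the Dirac mass at $0$. In this way we can ensure that
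\begin{equation}\label{Eq:Gain}
\gamma\,\langle1,\psi\rangle>1,\qquad\text{where }\gamma=\frac{\langle P^1\phi_0,\psi\rangle}{\|\psi\|_2^2}.
\end{equation}

Let $\phi=\phi_0+\eta\psi+\eta^2$, with $\eta\to0$. By dominated convergence,
\[\mathcal D(\psi)=\int_{\{\psi>0\}}\frac{\eta^2|\psi'|^2}{(\psi+\eta)^2}\to0.\]
Choose $q=\mathcal D(\psi)^{-1/2}$, and set $f=B^qP^1\phi\geq0$. Then $f$ is bounded in $L^2$, and the spectral theorem gives
\[\|B^q\psi-\psi\|_2^2\leq q\mathcal D(\psi)\to0,\qquad\mathcal D(f)\leq\|\phi\|_2^2/q\to0.\]
The second estimate implies that
\[\int_{\{\psi>0\}}(\psi+\eta)^2\Big|\Big(\frac f{\psi+\eta}\Big)'\Big|^2\to0.\]
So every weak limit of $f$ is a multiple of $\psi$ on the arc $\{\psi>0\}$. By the first estimate, $\langle f,\psi\rangle=\langle P^1\phi,B^q\psi\rangle\to\langle P^1\phi_0,\psi\rangle$, so this multiple is $\gamma\psi$. As $f\geq0$, \eqref{Eq:Gain} yields
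\[\liminf\langle1,f\rangle\geq\gamma\langle1,\psi\rangle>1=\lim\langle1,\phi\rangle.\qedhere\]
\end{proof}

Fix such $\phi$ and $q$, with $\phi$ rescaled so that $\|\phi\|_2=1$. Let $b$ be a non-zero value of $\bar c$, and let $\ell=|\{\bar c=b\}|\in(0,T)$. For $k\in\frac{2\pi}{L_1}\mathbb N$, consider
\[F(s,x)=\one_{\{b\}}(s)\,k^2W(kx).\]
The principal eigenfunctions are functions of $y=kx$ that are $2\pi$-periodic. Hence $e^{-T\lambda_F(\bar c)}$ is the spectral radius of $P^{(T-\ell)k^2}B^{\ell k^2}$. For large $k$ there is also $c\in\cR$, with $\{c=b\}$ made of two arcs, such that $e^{-T\lambda_F(c)}$ is the spectral radius of
\[P^{(T-\ell)k^2-1}\,B^q\,P^1\,B^{\ell k^2-q}.\]

As $t\to\infty$, $P^t$ and $B^t$ converge in norm to the orthogonal projections on $1$ and on $\phi$. The two spectral radii therefore converge to $\langle1,\phi\rangle^2$ and to $\langle1,\phi\rangle\langle1,B^qP^1\phi\rangle$ respectively. By Lemma \ref{Le:Word}, $\lambda_F(c)<\lambda_F(\bar c)$ for large $k$.

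Fix such a $k$. By Proposition \ref{Pr:Sim}, $\lambda_F$ is attainable. So there is a smooth $V$ for which every minimiser $c'$ of \eqref{Pv} satisfies $\lambda_F(c')<\lambda_F(\bar c)$. Since $\lambda_F$ is invariant under time translations, $c'$ is not a translate of $\bar c$.\qed

\section{Conclusion}
For multiplicative potentials there are three regimes. With two values, minimisers are symmetric but need not be monotone. With finitely many values and at least three, symmetry can fail, but oscillations remain constrained. With infinitely many values, every shape is a limit of minimisers.

Some questions are not answered here. We do not describe the closure of the set of minimisers for finitely many values. Our potentials are large and oscillating, so they say nothing about the optimality of $\bar c$ for a specific habitat such as $V=\cos x$. Finally, we have not treated the problem of \cite{BMN} for general potentials $m(t,x)$ under pointwise and mass constraints.

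\end{document}
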